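\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\usepackage{paralist}
\usepackage[sort,numbers]{natbib}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{hyp}{Hypothesis}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\def\Re{\mathop\mathrm{Re}\nolimits}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of snaking in planar bistable lattice systems\\ with weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Localized steady states of bistable systems on the square lattice lie on curves that pass through a long sequence of folds. Bramburger and Sandstede proved this for weak coupling, away from an exceptional set of folds, by treating the different types of folds with separate Lyapunov--Schmidt reductions and blow-ups. We give a simpler proof of their theorem, in which one contraction and a count of neighbors handle every fold, and one estimate shows that the critical eigenvalues cross transversely. The method also settles the exceptional folds: at some of them the branch continues as expected, and at all others it does not, however weak the coupling.
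\end{abstract}


\section{Introduction}

A medium with two stable states can often sustain a stationary island of one state inside the other. As a parameter varies, these localized patterns tend to follow a curve that turns back and forth while the island grows, a phenomenon known as \textit{snaking}. In one space dimension, snaking has been explained by spatial dynamics, both for partial differential equations \cite{Woods,Beck} and for lattices \cite{BS1d}; see \cite{Ruan} for recent stability results on lattices. Much less is understood about planar patches such as the hexagon patches of \cite{Lloyd}, and we refer to \cite{Review} for a survey.

A basic planar model is the lattice system
\begin{equation}\label{e:lds}
\dot{u}_i = d(\Delta u)_i + f(u_i,\mu), \qquad (\Delta u)_i:=\sum_{j\sim i}(u_j-u_i), \qquad i=(n,m)\in\Z^2,
\end{equation}
where $f$ is bistable and the sum extends over the four neighbors of the cell $i$. Its snaking curves were computed by Taylor and Dawes \cite{Taylor} and by Kusdiantara and Susanto \cite{KS}. Bramburger and Sandstede \cite{BS} proved that, for $0<d\ll1$, square patches follow an explicit snaking curve of the uncoupled system, except possibly near certain exceptional folds, and they determined the stability of these patches.

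The difficulty lies at the two ends of the bistable parameter range, where many cells become degenerate at once. The proof in \cite{BS}, which is the only one we know of and was later adapted to rings in \cite{Tian}, distinguishes four cases. In each, it performs a Lyapunov--Schmidt reduction and a blow-up and sorts the reduced equations into as many as eight classes. In two of the cases, two cells obey the same equation to leading order, and a higher-order expansion, a second blow-up, and a second spectral reduction are needed.

We proceed differently. An affine change of variables gives both ends of the bistable range the same form. We then prescribe the value of the cell that is about to switch, use its equation to eliminate $d$, and solve for each of the other cells by inverting a decreasing branch of $f$. If this inverse is cut off just before its turning point, the resulting map is a contraction along the entire passage through the fold. It remains to check that the cut-off is never reached, and this comes down to counting neighbors. Our results are as follows:
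\begin{compactitem}
\item A simpler proof: We prove all parts of \cite[Theorem~1]{BS} by one argument that is common to all folds. The eigenvalue counts printed there need a small correction, which is explained in Remark~\ref{r:1}.
\item The exceptional folds: With little extra work, we decide for each fold left open in \cite{BS} whether the branch continues along the snaking curve of the uncoupled system.
\end{compactitem}

Several ingredients are borrowed. Our rescaling and the use of the switching cell as a parameter come from the first blow-up in \cite{BS}. That neighbor counts locate the folds to leading order was observed in \cite{BS,KS}. Continuation of nondegenerate states from the uncoupled limit is classical \cite{Keener,MS}, and contraction arguments for this purpose are familiar from the anti-integrable limit \cite{Aubry}. The relation between the curvature of a fold and the speed of the critical eigenvalue goes back to \cite{CR}.

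We state the results in \S\ref{s:results}, prove them in \S\ref{s:proof}, and list some open questions in \S\ref{s:discussion}.


\section{Main results}\label{s:results}

We study the steady-state system
\begin{equation}\label{e:ss}
d(\Delta u)_i + f(u_i,\mu) = 0, \qquad i\in\Z^2,
\end{equation}
and the linearization $L=d\Delta+\mathrm{diag}(f_u(u_i,\mu))$ of (\ref{e:lds}) on $\ell^\infty=\ell^\infty(\Z^2)$. Eigenvalues are counted with algebraic multiplicity. Our assumption is that of \cite{BS} and holds, for example, for $f(u,\mu)=-\mu u+2u^3-u^5$.

\begin{hyp}\label{h1}
The nonlinearity $f:\R^2\to\R$ has the following properties:
\begin{compactenum}[(i)]
\item It is smooth, and it is odd in $u$.
\item For $0<\mu<1$, its nonnegative roots are $0<u_-(\mu)<u_+(\mu)$, with $f_u<0$ at $0$ and $u_+$, and $f_u>0$ at $u_-$. These roots extend continuously to $0\leq\mu\leq1$.
\item At $\mu=0$, the roots $0,\pm u_-$ merge in a generic pitchfork $(f_{u\mu}f_{uuu}\neq0)$, while $u_+$ remains simple.
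\item At $\mu=1$, the roots $u_\pm$ merge in a generic saddle-node $(f_\mu f_{uu}\neq0)$, while $0$ remains simple.
\end{compactenum}
\end{hyp}

In \cite{BS}, the behavior of the root that does not take part in a collision is specified by a picture of the zero set, and its simplicity is used throughout the proofs.

The group $D_4$ acts on $\Z^2$ through the reflection $(n,m)\mapsto(m,n)$ together with either $(n,m)\mapsto(n,1-m)$ (\textit{off-site}) or $(n,m)\mapsto(n,2-m)$ (\textit{on-site}). We fix either one of these actions and call a sequence \textit{symmetric} if it is invariant. Each orbit meets the wedge $I=\{(n,m):1\leq m\leq n\}$ exactly once, and the orbit of $(N,M)\in I$ has
\begin{equation}\label{e:kappa}
\kappa(N,M)=\left\{\begin{array}{ll}
1 & \mbox{on-site with } N=1,\\
4 & \mbox{on-site with } N\geq2 \mbox{ and } M\in\{1,N\}, \mbox{ or off-site with } M=N,\\
8 & \mbox{otherwise}
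\end{array}\right.
\end{equation}
elements. Order $I$ lexicographically. Let $\bar{u}^{(N,M)}(\mu)$ be the symmetric pattern that equals $u_+(\mu)$ on the cells of $I$ up to and including $(N,M)$ and vanishes on the later ones. Changing its value on the orbit of $(N,M)$ to $u_-(\mu)$ defines $\bar{v}^{(N,M)}(\mu)$. These patterns solve (\ref{e:ss}) for $d=0$, and
\[
\Gamma(N_*) := \left\{(\bar{u}^{(N,M)}(\mu),\mu),\ (\bar{v}^{(N,M)}(\mu),\mu):\ 1\leq M\leq N\leq N_*,\ 0\leq\mu\leq1\right\}\subset\ell^\infty\times\R
\]
is an arc that starts at $(0,0)$. Indeed, $\bar{v}^{(N,M)}$ meets $\bar{u}^{(N,M)}$ at $\mu=1$, and it meets the pattern $\bar{u}$ of the preceding cell at $\mu=0$. We call the meeting points $(\bar{v}^{(N,M)}(\mu_0),\mu_0)\neq(0,0)$ with $\mu_0\in\{0,1\}$ \textit{junctions}. The exceptional set of \cite{BS} consists of the junctions
\[
\cE := \left\{(\bar{v}^{(N,1)}(0),0):\ N\geq4\right\}\cup\left\{(\bar{v}^{(N,M)}(1),1):\ 2\leq M\leq N-2\right\}.
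\]
We write $U_\delta$ for the open $\delta$-neighborhood of a set.

\begin{thm}[Bramburger and Sandstede]\label{t1}
Let $f$ satisfy Hypothesis~\ref{h1}, and consider either on-site or off-site symmetry. Given $\delta_*>0$ and $N_*\geq2$, there exists $d_*>0$ such that the following holds for all $0<d<d_*$ and every component $\gamma$ of $\Gamma(N_*)\setminus\cE$:
\begin{compactitem}
\item Persistence: There is a smooth arc $\gamma_d\subset U_{\delta_*}(\gamma)$ of symmetric solutions of (\ref{e:ss}) that follows $\gamma$ and whose end points lie within $\delta_*$ of those of $\gamma$. It depends smoothly on $d$. Its limit as $d\searrow0$ is contained in $\gamma$, and the convergence is in $C^1$ away from the junctions.
\item Uniqueness: Near each interior point of $\gamma_d$, all symmetric solutions lie on $\gamma_d$. If $\delta_*$ is less than a constant that depends only on $f$, then all solutions in $U_{\delta_*}(\gamma)$ with $\mu=\frac12$ lie on $\gamma_d$. Up to prolongation at its ends, $\gamma_d$ is then the only branch of symmetric solutions that runs through $U_{\delta_*}(\gamma)$.
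\item Nonlinear stability: For $\delta_*<\mu<1-\delta_*$, the solutions that emerge from $\bar{u}^{(N,M)}(\mu)$ are asymptotically stable for (\ref{e:lds}) on $\ell^\infty$. Those that emerge from $\bar{v}^{(N,M)}(\mu)$ have exactly $\kappa(N,M)$ unstable eigenvalues.
\item Transverse crossing: Near each junction $(\bar{v}^{(N,M)}(\mu_0),\mu_0)$ in the interior of $\gamma$, the arc $\gamma_d$ has a single fold, which is nondegenerate, and exactly $\kappa(N,M)$ eigenvalues of $L$ cross the origin, each once and transversely. Apart from these crossings, $L$ has no spectrum on the imaginary axis along $\gamma_d$.
\end{compactitem}
\end{thm}

\begin{rmk}\label{r:1}
In \cite[Theorem~1]{BS}, persistence is phrased in terms of the tubes $U_{\delta_*}(\gamma)\setminus U_{2\delta_*}(\cE)$, which our arcs traverse. We have adjusted the wording in three places where a literal reading would fail.
\begin{compactenum}[(a)]
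\item The number of eigenvalues is given there as four for $M=N-1$ and eight otherwise. This is the correct count at the junctions $\bar{u}^{(N,M)}(0)=\bar{v}^{(N,M+1)}(0)$. In general, the count is the number (\ref{e:kappa}) of cells with value $u_-$, as \cite[Lemma~3.1]{BS} also shows. For example, it is eight for the off-site pattern $\bar{v}^{(2,1)}$.
\item Uniqueness must refer to branches that run along $\gamma$, since the tubes contain other symmetric solutions. To find one, fix $\mu$ so small that $u_-(\mu)<\delta_*/2$, give a distant orbit of $\bar{u}^{(1,1)}(\mu)$ the value $u_-(\mu)$, and apply Lemma~\ref{l:ift} below.
\item Convergence in $C^1$ is impossible at corners of $\Gamma(N_*)$, and every junction other than $(\bar{u}^{(1,1)}(1),1)$ is a corner. At that junction, $C^1$-convergence does hold, by the implicit function theorem for symmetric sequences with $(u_{1,1},d)$ as parameters.
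\end{compactenum}
\end{rmk}

Our second result describes what happens near $\cE$.

\begin{thm}\label{t2}
Let $f$ satisfy Hypothesis~\ref{h1}. The following holds for both symmetry types:
\begin{compactitem}
\item Persistence: Theorem~\ref{t1} remains true if $\cE$ is replaced by $\cE_0:=\{(\bar{v}^{(N,M)}(1),1):2\leq M\leq N-3\}$.
\item Failure at $\cE_0$: If $2\leq M\leq N-3$ and $d>0$ is sufficiently small, the symmetric branch that emerges from $\bar{u}^{(N,M)}$ does not turn into that of $\bar{v}^{(N,M)}$ near $\mu=1$. It folds instead onto the branch of the pattern obtained from $\bar{u}^{(N,M)}$ by giving the orbit of $(N-1,N-1)$ the value $u_-$.
\end{compactitem}
\end{thm}


\section{Proof of Theorem~\ref{t1}}\label{s:proof}

We treat $0<\mu<1$ in \S\ref{s:ift}, introduce the normal form in \S\ref{s:nf}, and count neighbors in \S\ref{s:count}. The branch is continued through the junctions in \S\ref{s:arc}, and its spectrum is analyzed in \S\ref{s:spec}, where the proof of Theorem~\ref{t1} ends. Theorem~\ref{t2} is proved in \S\ref{s:ext}.


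\subsection{Continuation inside the bistable range}\label{s:ift}

\begin{lem}\label{l:ift}
Let $K\subset(0,1)$ be a compact interval. Let $\bar{u}(\mu)$ be a symmetric pattern that assigns one of the roots $0,u_\pm(\mu)$ to each cell, with $u_-$ assigned to $\kappa<\infty$ cells. There is an $\eta>0$, depending only on $f$ and $K$, such that for $\mu\in K$ and small $|d|$ the system (\ref{e:ss}) has exactly one solution with $|u-\bar{u}(\mu)|_\infty<\eta$. This solution is symmetric and smooth in $(\mu,d)$. Its linearization has $\kappa$ eigenvalues in $\Re\lambda>0$, and the remaining spectrum lies in $\Re\lambda<0$.
\end{lem}

\begin{proof}
At $d=0$, the operator $L$ is diagonal, its entries are bounded away from zero in terms of $f$ and $K$, and exactly $\kappa$ of them are positive. The implicit function theorem gives the solution, which is symmetric because it is unique. The spectral splitting persists because $L$ is norm continuous in $(\mu,d)$.
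\end{proof}


\subsection{A common normal form near $\mu=0$ and $\mu=1$}\label{s:nf}

Fix $\mu_0\in\{0,1\}$. Let $r_0(\mu)\in\{0,u_+(\mu)\}$ be the stable root that collides with $u_-$ at $\mu_0$, let $r_1(\mu)$ be the other one, and set
\[
u_i=r_0+(r_1-r_0)w_i, \qquad \nu=\frac{u_--r_0}{r_1-r_0}.
\]
Near the collision, the curve of roots that contains $u_-$ is the graph of a function $\mu(u)$ with a nondegenerate extremum. Hence the roots extend to smooth functions of $t=|\mu-\mu_0|^{1/2}$ near $t=0$, and $\nu$ has a simple zero at $t=0$. We may therefore use $\nu>0$ as the parameter in place of $\mu$. Since the substitution is affine and the same in all cells, (\ref{e:ss}) becomes
\begin{equation}\label{e:w}
d(\Delta w)_i+F(w_i,\nu)=0, \qquad F:=\frac{f}{r_1-r_0}.
\end{equation}
We have $F_w=f_u$, so $L$ is unchanged, and $F(1,\nu)=0>F_w(1,\nu)$. The roots of $F$ near $w=0$ are $0,\pm\nu$ if $\mu_0=0$ and $0,\nu$ if $\mu_0=1$. Put $p=3$ in the first case and $p=2$ in the second. Dividing out these roots gives $F(w,\nu)=(w^p-\nu^{p-1}w)q(w,\nu)$ with $q$ smooth, that is,
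\[
F(\nu x,\nu)=\nu^p g(x,\nu), \qquad g(x,\nu):=(x^p-x)\,q(\nu x,\nu).
\]
The number $\alpha:=q(0,0)$ is nonzero by genericity, and it is positive because the root $w=0$ is stable.

From now on, $\nu$ is small. The symbols $\cO$ and $o$ refer to $\nu\searrow0$ and, like the positive constants $C$, are uniform in all other variables. Let $x_*\in(0,1)$ be the minimizer of $x^p-x$ on $[0,1]$. On $[-\frac14,1]$, we have $g=\alpha(x^p-x)+\cO(\nu)$ in $C^2$. Thus $g(\cdot,\nu)$ has a single critical point there, namely a nondegenerate minimum at $x_*+\cO(\nu)$, whose value we denote by $g_*=g_*(\nu)<0$. We set
\[
\eps:=\nu|\log\nu|, \qquad J:=[-\tfrac14,x_*-\eps].
\]
All that matters for Theorem~\ref{t1} is that $\nu=o(\eps)$ and $\eps^2=o(\nu)$. The first of these properties gives
\begin{equation}\label{e:J}
g_x(\cdot,\nu)\leq-\eps/C \mbox{ on } J, \qquad g(x_*-\eps,\nu)=g_*+\cO(\eps^2).
\end{equation}


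\subsection{Leading cells}\label{s:count}

In the new variables, the junction $(\bar{v}^{(N,M)}(\mu_0),\mu_0)$ is given by $\nu=0$ and a symmetric sequence $w=\chi$ of zeros and ones. The two patterns that meet there are $w=\chi$ and $w=\chi+\nu\one_\Omega$, where $\Omega$ is the orbit of $(N,M)$. We call a cell $i$ \textit{soft} if $\chi_i=0$ and \textit{stiff} if $\chi_i=1$. The sequence
\[
k:=\Delta\chi
\]
has finite support, and for a soft cell $k_i$ is the number of its stiff neighbors. Define the increasing function $\xi:[0,1]\to[0,x_*]$ by $g(\xi(t),0)=t\,g(x_*,0)$, so that $\xi(0)=0$ and $\xi(1)=x_*$.

\begin{defn}
A soft cell $c$ with orbit $\Omega$ and $k_c\geq1$ is \textit{leading} if every soft cell $i\notin\Omega$ satisfies $k_i\leq k_c$ and, in case of equality, $\sigma_i<\sigma_c$, where
\[
\sigma_i:=\sum_{j\sim i,\ j\ \mathrm{soft}}\xi(k_j/k_c).
\]
\end{defn}

\begin{lem}\label{l:count}
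At every junction $(\bar{v}^{(N,M)}(\mu_0),\mu_0)\notin\cE$, the cell $c=(N,M)$ is leading.
\end{lem}

\begin{proof}
It suffices to compare $c$ with the other cells of $I$. Note that $(n,0)$ is a mirror image of $(n,1)$ in the off-site case and of $(n,2)$ in the on-site case.

For $\mu_0=0$, the soft cells are $c$ and those after it. A soft cell $i\neq c$ can have a stiff neighbor only on its left, so $k_i\leq1$. If $M\geq2$, the left and lower neighbors of $c$ are stiff, and $k_c=2$. If $M=1$, then $k_c=1$, and the cells tied with $c$ are $(N,m)$ for $2\leq m\leq N-1$. Outside $\cE$, this leaves only $N=3$, where $\sigma_{3,2}=\xi(1)<2\xi(1)=\sigma_{3,1}$.

For $\mu_0=1$, the soft cells are $c$ and those before it. The right and upper neighbors of $c$ are stiff, so $k_c\geq2$. Any other soft cell can have a stiff neighbor only on its right, with one exception: if $M\leq N-2$, the corner $e=(N-1,N-1)$ has $k_e=2$. Outside $\cE$, this happens only for $M=1$ and $N\geq3$. In the on-site case, we then have $k_c=3$. In the off-site case, $k_c=2$ and $c$ is adjacent to its own mirror image, while the two soft neighbors of $e$ have $k\leq1$. Since $\xi(t)=\frac12(1-\sqrt{1-t})$ for $p=2$, we obtain
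\[
\sigma_e\leq2\xi(\tfrac12)=1-\tfrac{1}{\sqrt2}<\tfrac12=\xi(1)\leq\sigma_c. \qedhere
\]
\end{proof}


\subsection{Continuation through the junctions}\label{s:arc}

\begin{lem}\label{l:arc}
Let $c$ be a leading cell of $\chi$ with orbit $\Omega$. For every sufficiently small $\nu_0>0$, there is a $d_0>0$ such that the following holds for $0<d<d_0$:
\begin{compactitem}
\item Existence: The system (\ref{e:w}) has an arc $(w,\nu)(s)$, $s_0\leq s\leq s_1$, of symmetric solutions that is smooth in $(s,d)$. It satisfies $w_c=\nu s$, $|w-\chi|_\infty\leq\nu$, and $0<\nu\leq\nu_0$, with $\nu=\nu_0$ exactly at the end points.
\item Limit: As $d\searrow0$, the arc approaches the set $\{(\chi,\nu),(\chi+\nu\one_\Omega,\nu):0\leq\nu\leq\nu_0\}$ uniformly, with $w(s_0)\to\chi$ and $w(s_1)\to\chi+\nu_0\one_\Omega$.
\item Uniqueness: Near each interior point of the arc, all symmetric solutions lie on the arc.
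\end{compactitem}
\end{lem}

\begin{proof}
\textit{Step 1: A contraction.} Write $w=\chi+\nu x$, where $x$ is symmetric and $|x|_\infty\leq1$, and prescribe $x_c=s\in[0,1]$. The equation at $c$ then determines $d$:
\begin{equation}\label{e:d}
d=\nu^p\rho, \qquad \rho:=\frac{-g(s,\nu)}{k_c+\nu(\Delta x)_c}.
\end{equation}
The equations at the cells $i\notin\Omega$ become
\begin{equation}\label{e:y}
F(\chi_i+\nu x_i,\nu)=\nu^py_i, \qquad y_i:=-\rho\,(k_i+\nu(\Delta x)_i)=\frac{k_i}{k_c}\,g(s,\nu)+\cO(\nu).
\end{equation}
As a function of $(x,s,\nu)$, the sequence $y$ satisfies
\begin{equation}\label{e:dy}
\partial_xy=\cO(\nu), \qquad \partial_sy=\cO(|g_x(s,\nu)|), \qquad \partial_\nu y=\cO(1).
\end{equation}
We now invert the left-hand side of (\ref{e:y}). The function $\nu^{-1}F(1+\nu x_i,\nu)$ is smooth and reduces to $F_w(1,0)x_i$ at $\nu=0$. At a stiff cell, (\ref{e:y}) is therefore equivalent to $x_i=\psi_1(y_i,\nu)$, where $\psi_1$ is smooth up to $\nu=0$ and $\psi_1=\cO(\nu)$. At a soft cell, (\ref{e:y}) reads $g(x_i,\nu)=y_i$, and we let $\psi_0(y_i,\nu)$ be the solution in $J$ of the cut-off equation
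\[
g(\psi_0,\nu)=\max\{y_i,\ g(x_*-\eps,\nu)\}.
\]
This solution exists since $y_i\leq C\nu<g(-\frac14,\nu)$, and it has Lipschitz constant $\cO(1/\eps)$ in $y_i$ by (\ref{e:J}). Hence the map
\[
T(x,s,\nu)_i:=\left\{\begin{array}{ll} s & i\in\Omega,\\ \psi_{\chi_i}(y_i,\nu) & i\notin\Omega\end{array}\right.
\]
sends the closed unit ball of symmetric sequences into itself, with Lipschitz constant $\cO(\nu/\eps)=o(1)$. Let $x(s,\nu)$ be its unique fixed point. For $s\in\{0,1\}$, we have $y=0$ and therefore $x=s\one_\Omega$.

\smallskip
\textit{Step 2: The cut-off is not reached.} We claim that, for small $\nu$ and all $s\in[0,1]$, the fixed point satisfies
\begin{equation}\label{e:claim}
y_i>g(x_*-\eps,\nu) \quad\mbox{for all soft cells } i\notin\Omega.
\end{equation}
Otherwise, (\ref{e:J}) gives a sequence of triples $(\nu,s,i)$ with $\nu\to0$ and
\begin{equation}\label{e:bad}
y_i\leq g_*+\cO(\eps^2).
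\end{equation}
Since $g_*\leq g(s,\nu)\leq0$ and $0\leq k_i\leq k_c$, the expansion in (\ref{e:y}) forces $k_i=k_c$ eventually, and $s\to x_*$. In particular, $\rho$ has a positive limit, and we may assume that $i$ is fixed. The same expansion and the fixed-point equation show that $x_j\to\xi(k_j/k_c)$ at every soft cell $j$, whether or not it is cut off, and that $x_j\to0$ at every stiff cell. Thus $(\Delta x)_c-(\Delta x)_i\to\sigma_c-\sigma_i>0$, and so
\[
y_i=g(s,\nu)+\rho\nu\left((\Delta x)_c-(\Delta x)_i\right)\geq g_*+\nu/C.
\]
As $\eps^2=o(\nu)$, this contradicts (\ref{e:bad}) and proves (\ref{e:claim}). Hence $w=\chi+\nu x(s,\nu)$ solves (\ref{e:w}) with the value $d=D(s,\nu)$ given by (\ref{e:d}).

\smallskip
\textit{Step 3: Level curves of $D$.} All but finitely many cells have $k_i=0$ and thus $y_i=\cO(\nu)$. Therefore (\ref{e:claim}) persists in a neighborhood of the fixed point, and $T$ is smooth there. By the implicit function theorem, $x(s,\nu)$ is smooth for $\nu>0$. The first derivatives of $\psi_0$ and $\psi_1$ are $\cO(1/\eps)$, so (\ref{e:dy}) yields
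\begin{equation}\label{e:dx}
\partial_sx=\cO\left(1+|g_x(s,\nu)|/\eps\right), \qquad \partial_\nu x=\cO(1/\eps).
\end{equation}
We can now write
\begin{equation}\label{e:D}
D(s,\nu)=\nu^p(s-s^p)R(s,\nu), \qquad R:=\frac{q(\nu s,\nu)}{k_c+\nu(\Delta x)_c}=\frac{\alpha}{k_c}+\cO(\nu), \qquad \partial_\nu R=\cO(1).
\end{equation}
For $0<s<1$ and $\nu\leq\nu_0$, it follows that $\partial_\nu\log D=p/\nu+\cO(1)>0$. Moreover, $D(\cdot,\nu_0)$ is positive on $(0,1)$ and has simple zeros at $0$ and $1$. For small $d$, the set $\{s:D(s,\nu_0)\geq d\}$ is therefore an interval $[s_0,s_1]$, with equality only at its ends, and $s_0\to0$ and $s_1\to1$ as $d\searrow0$. For each $s$ in this interval, the equation $D(s,\nu)=d$ has a unique solution $\nu\in(0,\nu_0]$, which is smooth in $(s,d)$. This defines the arc.

By (\ref{e:D}), we have $\min\{\nu,s,1-s\}\to0$ uniformly along the arc as $d\searrow0$. Since $\chi+\nu x(s,\nu)$ extends continuously to $[0,1]\times[0,\nu_0]$, the limit is as stated. Finally, a symmetric solution near an interior point of the arc satisfies (\ref{e:d}) and (\ref{e:y}) with $s=x_c$, with $|x|_\infty\leq1$, and with $x_i\in J$ at the soft cells outside $\Omega$. It is thus the fixed point of $T$ and lies on the arc.
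\end{proof}


\subsection{Folds and crossing of eigenvalues}\label{s:spec}

We use the following fact from first-order perturbation theory. If $L(s)$ is a smooth family of bounded self-adjoint operators, and $0$ is an isolated eigenvalue of $L(\hat{s})$ of finite multiplicity, then the eigenvalues near $0$ can be labeled as $C^1$ functions of $s$ near $\hat{s}$, and their derivatives at $\hat{s}$ are the eigenvalues of the quadratic form $\langle v,L'(\hat{s})v\rangle$ on $\ker L(\hat{s})$. This is \cite[Theorems~II.5.4 and~II.6.8]{Kato}, applied on the range of the spectral projection.

\begin{lem}\label{l:spec}
If $\nu_0$ and then $d_0$ are chosen small enough, the arc of Lemma~\ref{l:arc} has the following properties:
\begin{compactitem}
\item Crossing: Exactly $\kappa=|\Omega|$ eigenvalues of $L$ on $\ell^\infty$ cross the origin, each once and with positive derivative in $s$. There is no other spectrum on the imaginary axis.
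\item Fold: The function $\nu(s)$, and hence $\mu(s)$, has exactly one critical point, and this point is nondegenerate.
\end{compactitem}
\end{lem}

\begin{proof}
Write $L=d\Delta+\mathrm{diag}(b_i)$. We have $b_i=\nu^{p-1}g_x(x_i,\nu)$ at soft cells and $b_i=F_w(1+\nu x_i,\nu)\leq-1/C$ at stiff cells. With $\beta:=\nu^{p-1}\eps/C$, it follows from (\ref{e:J}) and (\ref{e:d}) that
\begin{equation}\label{e:gap}
b_i\leq-\beta \mbox{ for } i\notin\Omega, \qquad d=\cO(\nu^p)=o(\beta).
\end{equation}
Define $L_0$ by replacing the entries $b_i$ on $\Omega$ with $-\beta$. For $\Re\lambda\geq-\beta/2$, a Neumann series inverts $L_0-\lambda$ on both $\ell^1$ and $\ell^\infty$. Since $L-L_0$ maps into the sequences supported on $\Omega$, the operator $L-\lambda$ is Fredholm of index zero on $\ell^\infty$, and any $v\in\ell^\infty$ with $(L-\lambda)v\in\ell^1$ lies in $\ell^1$. The spectrum in this half-plane thus consists of eigenvalues whose generalized eigenvectors lie in $\ell^1$, and we may work on $\ell^2$, where $L$ is self-adjoint.

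Since $\Delta\leq0$, the quadratic form of $L$ is at most $-\beta$ on unit vectors that vanish on $\Omega$. Hence only the $\kappa$ largest min-max values $\lambda_1(s)\geq\ldots\geq\lambda_\kappa(s)$ of $L$ can contribute spectrum above $-\beta$. They are continuous in $s$, and Lemma~\ref{l:ift} shows that they are negative at $s_0$ and positive at $s_1$. With primes denoting derivatives along the arc, we will show that
\begin{equation}\label{e:cross}
\langle v,L'v\rangle>0 \quad\mbox{whenever } Lv=0 \mbox{ and } |v|_2=1.
\end{equation}
Each $\lambda_j$ then has positive one-sided derivatives at each of its zeros, so it vanishes exactly once, and the first assertion follows.

If $Lv=0$ and $|v|_2=1$, then $\sum_ib_i^2v_i^2=d^2|\Delta v|_2^2\leq64d^2$. Together with (\ref{e:gap}), this gives
\[
\sum_{i\notin\Omega}v_i^2=o(1), \qquad \sum_{i\ \mathrm{stiff}}v_i^2=\cO(d^2), \qquad b_c=\cO(d).
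\]
The last estimate says that $g_x(s,\nu)=\cO(\nu)$, so $s=x_*+\cO(\nu)$. Now (\ref{e:dx}) gives $\partial_sx=\cO(1)$, and (\ref{e:D}) gives $\partial_s\log D=\cO(\nu)$. Consequently,
\[
\nu'=-\frac{\partial_s\log D}{\partial_\nu\log D}=\cO(\nu^2), \qquad x'=\partial_sx+\nu'\partial_\nu x=\cO(1).
\]
Thus $b_i'=\nu^{p-1}(g_{xx}(x_i,\nu)x_i'+\cO(\nu))$ at soft cells and $b_i'=\cO(1)$ at stiff cells. Since $x_i=s$ and $x_i'=1$ on $\Omega$, we find
\[
\langle v,L'v\rangle=\sum_ib_i'v_i^2=\nu^{p-1}\left(g_{xx}(x_*,0)+o(1)\right)>0,
\]
which is (\ref{e:cross}).

We turn to the fold. The derivative $\nu'$ vanishes somewhere because $\nu(s_0)=\nu(s_1)$. Differentiating (\ref{e:w}) gives $Lw'+\nu'F_\nu=0$, so at any such point $w'$ is a symmetric null vector of $L$ with $w_c'=\nu\neq0$. Among symmetric sequences, those that vanish on $\Omega$ have codimension one. On this space, only the largest min-max value can therefore vanish, and by (\ref{e:cross}) it does so at most once. Hence the critical point is unique. Differentiating again at this point and pairing with $w'\in\ell^1$ gives $\langle w',L'w'\rangle+\nu''\langle w',F_\nu\rangle=0$, so $\nu''\neq0$ by (\ref{e:cross}).
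\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By Lemma~\ref{l:count}, we can apply Lemmas~\ref{l:arc} and~\ref{l:spec} at each of the finitely many junctions in the interior of $\gamma$. We choose $\nu_0$ so small that each arc lies within $\delta_*$ of its junction. Next, we apply Lemma~\ref{l:ift} to the patterns that make up $\gamma$, with $K=[\delta,1-\delta]$. Here $\delta<\delta_*$ is so small that the two values of $\mu$ corresponding to $\nu_0$ are interior to $K$, and that the patterns with $\mu\in K$ come within $\delta_*/2$ of both ends of $\gamma$.

For small $d$, the uniqueness statement of Lemma~\ref{l:ift} shows that each arc coincides near its two end points with the branches of the two patterns that meet at its junction. Cutting these branches at $\nu=\nu_0$ and inserting the arcs produces a smooth arc $\gamma_d\subset U_{\delta_*}(\gamma)$. It depends smoothly on $d$, and its limit lies in $\gamma$. Over any compact subinterval of $(0,1)$, it therefore lies on the branches of Lemma~\ref{l:ift} once $d$ is small, which gives $C^1$-convergence.

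Local uniqueness is part of Lemmas~\ref{l:ift} and~\ref{l:arc}. If $\delta_*$ is small in terms of $f$, then a solution in $U_{\delta_*}(\gamma)$ with $\mu=\frac12$ is within $\eta$ of a pattern of $\gamma$ at $\mu=\frac12$, where $\eta$ is the constant of Lemma~\ref{l:ift} for $[\frac14,\frac34]$. It therefore lies on $\gamma_d$. The stability statement follows from Lemma~\ref{l:ift} and the principle of linearized stability for differential equations in Banach spaces. The last statement follows from Lemmas~\ref{l:ift} and~\ref{l:spec}.
\end{proof}


\subsection{Extension to the exceptional set and to transcritical bifurcations}\label{s:ext}

\begin{proof}[Proof of Theorem~\ref{t2}]
First let $\mu_0=1$ and $2\leq M\leq N-2$. As in the proof of Lemma~\ref{l:count}, the maximal value $k=2$ is attained in $I$ only at $(N,M)$ and $e=(N-1,N-1)$. The soft neighbors of $(N,M)$ are $(N,M-1)$, with $k=1$, and $(N-1,M)$, with $k=0$. Those of $e$ are $(N-1,N-2)$ and its mirror image, with $k=0$ if $M=N-2$ and $k=1$ otherwise. Hence
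\[
\sigma_{N,M}=\xi(\tfrac12), \qquad \sigma_e=\left\{\begin{array}{ll}0 & M=N-2,\\ 2\xi(\frac12) & M\leq N-3.\end{array}\right.
\]
So $(N,M)$ is leading if $M=N-2$, and $e$ is leading if $M\leq N-3$. Lemmas~\ref{l:arc} and~\ref{l:spec}, applied to the leading cell, give both assertions near $\mu=1$.

Now let $\mu_0=0$ and $c=(N,1)$ with $N\geq4$. We still have $k_i\leq k_c=1$ at all soft cells. The condition on $\sigma$ was used only to prove (\ref{e:claim}), so it suffices to establish this inequality. Suppose that it fails along a sequence $\nu\to0$. As in Step~2 of the proof of Lemma~\ref{l:arc}, $\rho$ has a positive limit, and we may assume that the failure occurs at a fixed cell $(N,j)$ with $2\leq j<N$. Put
\[
a_m:=x_*-x_{N,m}, \qquad A_m:=\max_{0\leq l\leq m}|a_l|, \qquad z_m:=y_{N,m}-g_*.
\]
Then $a_0\in\{a_1,a_2\}$, and $a_m\geq\eps=a_j$ for $2\leq m\leq N$. At stiff cells and at soft cells with $k_i=0$, we have $x_i=\cO(\nu)$. Hence $a_N\to x_*$, and (\ref{e:y}) becomes
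\begin{equation}\label{e:row}
z_m=E+\rho\nu(a_{m-1}+a_{m+1}-4a_m)+\cO(\nu^2), \qquad 1\leq m<N,
\end{equation}
with $E$ independent of $m$. The fixed-point equation gives $z_m\leq g(x_{N,m},\nu)-g_*$, with equality if $m=1$ or $a_m>\eps$. The right-hand side of this inequality is nonnegative, and it lies between $a_m^2/C$ and $Ca_m^2$ when $|a_m|\geq\eps$.

If $A_j>\eps$, then $A_j=|a_m|$ for some $1\leq m<j$. Comparing (\ref{e:row}) at $m$ and $j$, and using $a_{j+1}>0$, we obtain
\[
A_j^2/C\leq z_m\leq z_j+C\nu A_j\leq C\eps^2+C\nu A_j.
\]
In any case, therefore, $A_2\leq A_j\leq C\eps$. For $2\leq m<N$, we next compare (\ref{e:row}) at $m$ and $1$, and use $z_1\geq0$, to get
\[
\rho\nu a_{m+1}\leq z_m-z_1+C\nu A_m\leq CA_m^2.
\]
Thus $A_{m+1}/\nu\leq C(A_m/\nu)^2$, and induction gives $A_N\leq C\nu|\log\nu|^{2^{N-2}}\to0$. This contradicts $a_N\to x_*$.
\end{proof}

\begin{rmk}
The transcritical variants considered in \cite{BS} need no separate proof. Suppose that, at $\mu_0$, the roots $r_0$ and $u_-$ are smooth in $\mu$ and cross transversely with $f_{uu}\neq0$, while $r_1$ remains simple. Oddness is then required only at an end point with a pitchfork. The normal form of \S\ref{s:nf} holds with $t=|\mu-\mu_0|$ and $p=2$, and the rest of the argument is unchanged. Both theorems therefore hold in these cases as well.
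\end{rmk}


\section{Discussion}\label{s:discussion}

The shape of the patches enters the proof of Theorem~\ref{t1} only through Lemma~\ref{l:count}. Lemmas~\ref{l:arc} and~\ref{l:spec} apply to any symmetric pattern $\chi$ that is constant outside a finite set and has a leading cell. They show that the cell with the most stiff neighbors switches first, in agreement with the active-cell approximation of \cite{KS}, and that ties are broken by $\sigma$. We expect the same rule to be useful on other lattices.

The computations in \cite{BS} suggested that, for small $d$, patches grow cell by cell along all of $\Gamma(N_*)$. By Theorem~\ref{t2}, this is true for $N_*\leq4$ and fails first at $(N,M)=(5,2)$, where a corner recedes before the most recently added cell does. The two competing cells differ only at relative order $\nu$, which is of size $\sqrt{d}$ at these folds, so the effect may be hard to detect by numerical continuation.

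Several questions remain open. We have not followed the branch after it leaves $\Gamma(N_*)$, and we do not know how its further course is related to the switchbacks found in \cite{Taylor}. Neither our proof nor that of \cite{BS} describes how the branch terminates near $(u,\mu)=(0,0)$, where there are no stiff cells. Finally, our constant $d_*$ depends on $N_*$, and it would be interesting to know which of the conclusions hold uniformly in the size of the patch.


\end{document}
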